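# Splitting surfaces along cycles in graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cycle of a graph embedded in the orientable surface of genus $g$ is *splitting of type $h$*, where $1\le h\le g/2$, if it cuts the surface into pieces of genera $h$ and $g-h$. Zha and Zhao conjectured that face-width three forces splitting cycles of all types, and Mohar and Thomassen conjectured this for triangulations. Despré and Lazarus refuted both conjectures by computer. Their examples have face-width three, which leaves open how much face-width is needed, and even whether a constant suffices.

We show that the answer is $\Theta(\log g)$. More generally, face-width $O(k\log g)$ forces $k$ disjoint splitting cycles of any prescribed types. Conversely, for every fixed $\alpha>0$ and all large $g$, there are triangulations of face-width $\Omega(k\log g)$ without $k$ disjoint splitting cycles of type at least $\alpha g$. The case $k=1$ proves a conjecture of Despré and Lazarus in a strong form.

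**Keywords:** Surface embedding, Face-width, Splitting cycle, Expander.

## 1 Introduction

Let $\Sigma_g$ be the closed orientable surface of genus $g\ge2$. A *map* on $\Sigma_g$ is a graph embedded so that every face is an open disc. A cycle of a map is *splitting* if it cuts the surface into two pieces, neither of which is a disc. Its *type* is the smaller of the genera of these pieces.

The surface carries simple closed curves of all types $1,\dots,\lfloor g/2\rfloor$, but a coarse map need not contain any of them as a cycle. The usual measure of fineness is the *face-width*, the least number of times a non-contractible closed curve meets the graph. A small constant face-width already gives some splitting cycle.

**Proposition 1.1** (Zha and Zhao [18]; Brunet, Mohar, and Richter [3]). *Every map on $\Sigma_g$ of face-width $w\ge6$ has a splitting cycle. Moreover, it has at least $\lfloor (w-1)/8\rfloor-1$ pairwise disjoint homotopic splitting cycles.*

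For $g=2$, face-width four is enough [6]. These results do not allow one to choose the type, and the cycles constructed by Zha and Zhao all have type one. Zha and Zhao [18] conjectured that face-width three forces every type. Mohar and Thomassen [15, p. 167] made the same conjecture for triangulations. Both conjectures are false.

**Proposition 1.2** (Despré and Lazarus [5]). *There is a triangulation of $\Sigma_{20}$ by $K_{19}$ with no splitting cycle of type five or more.*

This and the other examples in [5] are embeddings of complete graphs, so they have face-width three, and they were verified by computer. Despré and Lazarus asked for an argument that needs no computer and proposed the following.

**Conjecture 1.3** ([5]). *For every $\alpha\in(0,1/2]$ there are triangulations of arbitrarily large genus $g$ with no splitting cycle of type larger than $\alpha g$.*

**The threshold for all types.** Let $f(g,k)$ be the least $w$ such that every map on $\Sigma_g$ of face-width at least $w$ has $k$ pairwise disjoint splitting cycles of type $h$, for each integer $1\le h\le g/2$. This number is finite by the surface minor theorem of Robertson and Seymour [16]. The conjecture of Zha and Zhao asserted that $f(g,1)\le3$. Proposition 1.1 might suggest that a larger constant would repair it, and to our knowledge this has not been ruled out.

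### 1.1 Our contribution

We determine the order of growth of $f(g,k)$ in both parameters. The upper bound also allows the cycles to have different types.

**Theorem 1.4.** *There is a constant $c_1$ with the following property. Let $g\ge2$, $k\ge1$, and $1\le h_1,\dots,h_k\le g/2$ be integers. Every map on $\Sigma_g$ of face-width at least $c_1k\log g$ has pairwise disjoint cycles $C_1,\dots,C_k$ such that $C_i$ is splitting of type $h_i$, and any two cycles of the same type are homotopic.*

The lower bound excludes all types that are linear in the genus.

**Theorem 1.5.** *There is a constant $c_2>0$ with the following property. For every $\alpha\in(0,1/2]$ there is $g_0$ such that, for all $g\ge g_0$ and $k\ge1$, some triangulation of $\Sigma_g$ has face-width at least $c_2\alpha k\log g$ and does not contain $k$ pairwise disjoint splitting cycles, each of type at least $\alpha g$.*

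Taking $k=1$ in Theorem 1.5 proves Conjecture 1.3 for every sufficiently large genus, with face-width tending to infinity. Taking $\alpha=1/3$ gives the threshold.

**Corollary 1.6.** *For all sufficiently large $g$ and all $k\ge1$, we have $f(g,k)=\Theta(k\log g)$, with absolute implied constants.*

In particular, no constant face-width repairs the conjectures of Zha and Zhao and of Mohar and Thomassen.

We prove Theorem 1.4 in two steps. In Section 3 we find a spanning tree that every closed walk, after a homotopy, leaves only rarely. In Section 4 we draw curves of the required types that avoid this tree and cross every other edge at most twice. A theorem of Schrijver [17] then turns these curves into disjoint cycles.

For Theorem 1.5, proved in Section 5, we build the surface around an expander of large girth. We triangulate it so that a cycle can cross the expander only by visiting a small set of vertices. Such a cycle cannot cut the expander into two large parts.

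**Earlier techniques.** Section 3 uses ball carving with geometrically distributed radii, as in the work of Bartal [2]. Carving near $O(g)$ shortest paths to obtain bounds logarithmic in the genus goes back to Lee and Sidiropoulos [13] and Abraham et al. [1]. Tail bounds for the number of clusters met by a path were developed by Kamma, Krauthgamer, and Nguyen [11] and by Filtser [9]. Rerouting a path through clusters is the idea behind the shortcut partitions of Chang et al. [4]. We need a homotopic version whose bounds do not depend on the number of vertices, and we prove it in full. The handle-by-handle construction in Lemma 2.1 is classical, and it also underlies the short systems of loops in [12].

**The scope of our results.** We treat orientable surfaces only. Our proofs give $c_1=2.2\cdot10^6$ and $c_2=1/20000$, and we have not tried to optimise these values. We do not determine the face-width needed for a single type $h=o(g)$.

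## 2 Preliminaries

Logarithms are natural unless a base is shown. Graphs are finite and may have parallel edges. A *triangulation* is a map whose graph is simple and whose faces are triangles. The length of a walk $W$ is denoted by $|W|$. Homotopies take place in the surface. They are free for closed curves, and fix the ends for walks between specified vertices. We refer to [15] for embedded graphs and to [8] for curves on surfaces.

**Edge-width and face-width.** The *edge-width* of a map is the least length of a non-contractible cycle, or equivalently of a non-contractible closed walk. In a map of edge-width at least $w$,

$$\text{two walks with the same ends and total length less than $w$ are homotopic.}\tag{1}$$

For a closed curve $D\colon S^1\to\Sigma_g$, let $\operatorname{cr}(G,D)$ be the number of points of $S^1$ that $D$ maps into $G$. The face-width of $G$ is the minimum of $\operatorname{cr}(G,D)$ over all non-contractible $D$. For triangulations it equals the edge-width.

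The *radial graph* of a map $G$ has the vertices of $G$, one new vertex in each face, and an edge from each new vertex to each corner of its face. It is again a map, and its edge-width is twice the face-width of $G$. A closed curve $D$ with $\operatorname{cr}(G,D)=t$, where $1\le t<\infty$, is homotopic to a closed walk of length $2t$ in the radial graph. Indeed, we may slide each intersection point along its edge to a vertex, and route each intermediate arc through the new vertex of its face.

**Neighbourhoods of subgraphs.** For a graph $H$ embedded in an orientable surface, let $\operatorname{nb}(H)$ be a closed regular neighbourhood of $H$. It consists of a disc for each vertex and a band for each edge. The *genus of $H$* will mean the sum of the genera of the components of $\operatorname{nb}(H)$. Deleting an edge lowers this number by at most one.

**Lemma 2.1.** *Let $H$ be a connected embedded graph of genus $\gamma$. There are connected spanning subgraphs $H_0\subseteq H_1\subseteq\dots\subseteq H_\gamma$ of $H$ such that $\operatorname{nb}(H_j)$ has genus $j$ and one boundary component.*

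*Proof.* Let $H_0$ be a spanning tree, and suppose $H_j$ has been found with $j<\gamma$. The remaining edges give bands attached to the boundary circle of $\operatorname{nb}(H_j)$. Suppose no two of these bands have interlacing ends. Then all of them can be drawn disjointly in a disc capping this circle, and so $\gamma\le j$, a contradiction.

Add two interlacing bands. The first splits the boundary into two circles and the second joins them again. The Euler characteristic drops by two, so the genus rises by one. ∎

**Cycles of prescribed homotopy.** Let $\operatorname{mincr}(\Gamma,D)$ be the least number of crossings between closed curves homotopic to $\Gamma$ and $D$.

**Proposition 2.2** (Schrijver [17]). *Let $G$ be a graph embedded in a compact surface, and let $\Gamma_1,\dots,\Gamma_k$ be non-contractible closed curves. Then $G$ has pairwise disjoint cycles homotopic to $\Gamma_1,\dots,\Gamma_k$, respectively, if and only if*

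1. *there are pairwise disjoint simple closed curves homotopic to $\Gamma_1,\dots,\Gamma_k$,*
2. *$\operatorname{cr}(G,D)\ge\sum_i\operatorname{mincr}(\Gamma_i,D)$ for every closed curve $D$, and*
3. *this inequality is strict whenever $D$ is doubly odd.*

Here $D$ is *doubly odd* if it is the concatenation of two closed curves $D_1,D_2$ at a point outside $G$ such that, for both $j$, the parity of $\operatorname{cr}(G,D_j)$ differs from that of the total number of crossings of $D_j$ with $\Gamma_1,\dots,\Gamma_k$.

Homotopic non-contractible simple closed curves are isotopic [8, Proposition 1.10]. Hence a cycle homotopic to a splitting curve is splitting and has the same type.

**Expanders.** We use the $6$-regular graphs of Lubotzky, Phillips, and Sarnak.

**Proposition 2.3** ([14]). *For every sufficiently large prime $p\equiv1\pmod{20}$ there is a connected $6$-regular graph on $m=p(p^2-1)/2$ vertices with girth at least $2\log_5p$ and second largest eigenvalue at most $2\sqrt5$.*

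The girth of this graph is at least $0.41\log m$. By the eigenvalue bound for edge expansion (see [10]), the number of edges leaving a set $U$ of at most $m/2$ vertices is at least

$$\tfrac12(6-2\sqrt5)\,|U|\ \ge\ \tfrac34|U|.\tag{2}$$

## 3 Spanning trees that closed walks rarely leave

This section contains the main work towards Theorem 1.4. Fix $g\ge2$ and set

$$N:=704g^2,\qquad q:=\lceil100\log N\rceil .$$

Note that $q\le1150\log g$ and $q\le N$.

**Theorem 3.1.** *Let $M$ be a map on $\Sigma_g$ of edge-width at least $w\ge1$. Then $M$ has a spanning tree $F$ such that every closed walk $W$ is homotopic to a closed walk that traverses edges outside $F$ at most $920\,q\,|W|/w$ times.*

If $w<11q$, then any spanning tree has this property. For the rest of the section we assume $w\ge11q$ and set

$$\lambda:=\lfloor w/(11q)\rfloor,\qquad \Delta:=q\lambda .$$

Thus $w/22\le\Delta\le w/11$.

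### 3.1 A family of test paths

The map $M$ may be arbitrarily large compared with $g$. We first select a family of paths that is locally of size polynomial in $g$ and that will control all other walks.

Fix a breadth-first spanning tree rooted at a vertex $o$. By the tree–cotree decomposition [7], there are $2g$ edges whose fundamental loops at $o$ generate the fundamental group of $\Sigma_g$. Let $S$ consist of

- the ends of these $2g$ edges, and
- those vertices on the tree paths from $o$ to these ends whose distance from $o$ is a multiple of $\Delta$.

The *level* of a vertex $v$ is $\lfloor\operatorname{dist}(o,v)/\Delta\rfloor$. Each level contains at most $8g$ vertices of $S$.

For every two distinct vertices of $S$ at distance at most $5\Delta$, choose one shortest path between them and give it a direction. These are the *test paths*. The *level* of a test path is that of its first vertex. The levels of its two ends differ by at most five, so each level has at most $8g\cdot11\cdot8g=N$ test paths. A test path is *short* if its length is at most $\Delta$.

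**Observation 3.2.** *Every non-contractible closed curve is homotopic to a concatenation of short test paths and their reverses.*

*Proof.* Each of the $2g$ generating loops is a concatenation of walks of length at most $\Delta$ between vertices of $S$. By (1), each such walk is homotopic to a short test path, to the reverse of one, or to a trivial walk. ∎

### 3.2 Carving balls

We cover part of $M$ by disjoint balls while recording their effect on the test paths. Initially all vertices are *uncovered*. Partition the vertices of each test path $P$ into at most $6q$ subpaths of at most $\lambda$ vertices each, called *segments*. Declare all vertices of $P$ *active for $P$*.

To *carve a ball* with uncovered centre $c$ and radius $r$, take the set $B$ of vertices at distance at most $r$ from $c$ in the subgraph induced by the uncovered vertices. The vertices of $B$ then become *covered*.

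We say that $B$ *hits* $P$ if it contains a vertex active for $P$. In that case, the subpath of $P$ between the first and the last active vertex in $B$ is called a *hull* of $P$, and all vertices of the hull cease to be active for $P$.

Two facts follow from these rules. First, active vertices are always uncovered. Second, the ends of a new hull lie outside all earlier hulls of $P$, so each earlier hull is contained in the new one or is disjoint from it.

A *fragment* of $P$ is a maximal subpath consisting of active vertices of a single segment. At every moment, the maximal hulls and the fragments partition $V(P)$. Let $s(P)$ be the number of balls that have hit $P$, let $t(P)$ be its current number of fragments, and put

$$\psi(P):=2^{s(P)}\,4^{t(P)} .$$

Initially $\psi(P)\le4^{6q}$. A *random radius* is a non-negative integer $r$ with

$$\Pr(r\ge i)=\Bigl(1-\frac1{16\lambda}\Bigr)^i\qquad\text{for all }i\ge0 .$$

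**Lemma 3.3.** *Carving a ball with a given uncovered centre and a random radius does not increase $\psi(P)$ in expectation, for any test path $P$.*

*Proof.* Let $v$ be an active vertex of $P$ nearest to the centre in the uncovered subgraph, and let $d$ be its distance from the centre. If there is no such vertex at finite distance, or if $r<d$, then nothing changes. We therefore condition on $r\ge d$.

The ball now hits $P$, so $s(P)$ increases by one. Removing one subpath splits at most one fragment in two, so $t(P)$ increases by at most one. Hence $\psi(P)$ is multiplied by at most $8$.

The fragment containing $v$ is a path of at most $\lambda$ uncovered vertices. If $r\ge d+\lambda$, this entire fragment lies in the ball and hence in the new hull. It disappears, and no fragment is split in two. In this case $\psi(P)$ is multiplied by at most $1/2$.

Finally,

$$\Pr(r<d+\lambda\mid r\ge d)=1-\Bigl(1-\frac1{16\lambda}\Bigr)^\lambda\le\frac1{16}.$$

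The expected factor is therefore at most $\frac{15}{16}\cdot\frac12+\frac1{16}\cdot8<1$. ∎

The total number of test paths is not bounded in terms of $g$. To avoid a union bound over all of them, we fix the radii one level at a time.

**Lemma 3.4.** *There is a sequence of carvings such that*

1. *every radius is at most $\Delta$,*
2. *every centre is, when it is chosen, the first active vertex of some short test path,*
3. *at the end, no short test path has an active vertex, and*
4. *at the end, $s(P)+t(P)\le13q$ for every test path $P$.*

*Proof.* We proceed in phases $j=0,1,2,\dots$. During phase $j$, as long as some short test path of level $j$ has an active vertex, we take the first such path in a fixed order and carve a ball at its first active vertex. Each carving covers a new vertex, so the phase ends after at most $|V(M)|$ carvings. This ensures (2) and (3).

Call a test path *near* phase $j$ if its level differs from $j$ by at most seven. At most $15N$ test paths are near a given phase, and each test path is near at most $15$ phases.

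A ball of radius at most $\Delta$ carved in phase $j$ lies within distance $2\Delta$ of a vertex of level $j$. Every vertex of a test path lies within distance $5\Delta$ of the first vertex of that path. Such a ball can therefore hit only test paths near phase $j$.

We show by induction that the radii in each phase can be chosen so that

(a) all of them are at most $\Delta$, and

(b) over the whole phase, $\psi(P)$ is multiplied by at most $60N$ for every test path $P$ near that phase.

If this holds for all earlier phases, then at the start of phase $j$ every test path satisfies

$$\psi(P)\le4^{6q}(60N)^{15}\le4^{6q}N^{30}\le2^{13q}.\tag{3}$$

Run phase $j$ with independent random radii. By Lemma 3.3, the expected value of $\psi(P)$ at the end of the phase is at most its value at the start. By Markov's inequality and a union bound, (b) fails with probability at most $15N/(60N)=1/4$.

Since $2^{s(P)}\le\psi(P)$, Jensen's inequality and (3) show that the expected value of $s(P)$ at the end of the phase is at most $13q$. Every ball of the phase hits a short test path of level $j$. Hence the expected number of balls in the phase is at most $13qN$.

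Whether a further ball is carved is decided before its radius is drawn, and that radius exceeds $\Delta$ with probability at most

$$e^{-\Delta/(16\lambda)}=e^{-q/16}\le N^{-6}.$$

Thus (a) fails with probability at most $13qN^{-5}<1/2$. Some choice of radii therefore satisfies both (a) and (b), and we fix it.

After the last phase, (3) still holds. Taking logarithms to base two gives (4). ∎

### 3.3 Proof of Theorem 3.1

Fix a sequence of carvings as in Lemma 3.4. The *cells* are the balls, together with the components of the subgraph induced by the vertices that remain uncovered. They partition $V(M)$ into connected sets.

Any two vertices of a ball are joined inside it by a walk of length at most $2\Delta$. A hull has length at most $5\Delta$, and both its ends lie in the ball that created it. By (1),

$$\text{every hull is homotopic to a walk inside a single ball.}\tag{4}$$

**Lemma 3.5.** *Every closed walk inside a cell is contractible.*

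*Proof.* A ball has a spanning tree of depth at most $\Delta$. Its fundamental cycles have length at most $2\Delta+1<w$, so they are contractible. This proves the lemma for balls.

Suppose some other cell contains a non-contractible closed walk. Then it contains a non-contractible cycle $Z$, all of whose vertices are uncovered. Choose a closed curve $D$ with $\operatorname{mincr}(Z,D)>0$. Such a curve exists for every non-contractible simple closed curve on $\Sigma_g$.

By Lemma 3.4(3), each short test path is partitioned by its maximal hulls. By (4), it is homotopic to a walk that uses only covered vertices. Observation 3.2 now shows that $D$ is homotopic to a closed walk using only covered vertices. This walk is disjoint from $Z$, a contradiction. ∎

*Proof of Theorem 3.1.* Choose a spanning tree in every cell and extend their union to a spanning tree $F$ of $M$. Define the *cost* of a walk as the least number of traversals of edges outside $F$ among all homotopic walks with the same ends.

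Cost is invariant under homotopy and reversal, and it is subadditive under concatenation. A single edge has cost at most one. By Lemma 3.5, every walk inside a cell has cost zero. By (4), so does every hull.

*Test paths have cost at most $13q$.* The maximal hulls and the final fragments partition a test path $P$ into at most $s(P)+t(P)$ subpaths. Each fragment lies inside one cell, so all these subpaths have cost zero. Only the edges between them contribute, and Lemma 3.4(4) gives the bound.

*Every covered vertex $u$ is reached from $S$ by a walk $R_u$ of length at most $2\Delta$ and cost at most $13q$.* Let $c$ be the centre of the ball containing $u$. When it was chosen, $c$ was the first active vertex of a short test path $P$. The part of $P$ before $c$ was then partitioned by at most $13q$ hulls. So the initial subpath of $P$ ending at $c$ has length at most $\Delta$ and cost at most $13q$. We extend it to $u$ by a path of length at most $\Delta$ inside the ball.

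*Every walk $Q$ of length at most $\Delta$ has cost at most $40q$.* If $Q$ has no covered vertex, it lies in one cell and has cost zero. Otherwise, let $u$ and $v$ be its first and last covered vertices, and let $Q'$ be the subwalk between them.

The walk $R_uQ'R_v^{-1}$ has its ends in $S$ and length at most $5\Delta$. Since $10\Delta<w$, (1) shows that it is homotopic to a test path, to the reverse of one, or to a trivial walk. Hence $Q'$ has cost at most $39q$. Each of the two remaining parts of $Q$ lies in one cell, apart from at most one edge. The cost of $Q$ is therefore at most $39q+2\le40q$.

Finally, let $W$ be a closed walk. If it is contractible, there is nothing to prove. Otherwise $|W|\ge w$, and we can split $W$ into

$$\lceil|W|/\Delta\rceil\le22|W|/w+1\le23|W|/w$$

walks of length at most $\Delta$. Its cost is at most $920\,q\,|W|/w$. ∎

## 4 From spanning trees to splitting cycles

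We now draw splitting curves that avoid the tree of Theorem 3.1 and check that they satisfy Schrijver's conditions.

**Lemma 4.1.** *Let $M$ be a map on $\Sigma_g$, let $F$ be a spanning tree of $M$, and let $1\le h_1,\dots,h_k\le g/2$ be integers. There are pairwise disjoint simple closed curves $\Gamma_1,\dots,\Gamma_k$ such that*

1. *$\Gamma_i$ is splitting of type $h_i$, and curves of equal type are homotopic, and*
2. *each $\Gamma_i$ avoids $F$ and crosses every other edge of $M$ at most twice.*

*Proof.* We may assume $h_1\le\dots\le h_k$. Let $H$ be the spanning subgraph of the dual map formed by the duals of the edges outside $F$. Up to isotopy, $\operatorname{nb}(H)$ is the complement of an open disc around $F$. Hence $H$ is connected and has genus $g$.

Take $H_0\subseteq\dots\subseteq H_g$ from Lemma 2.1. Choose thin regular neighbourhoods of $H_{h_1},\dots,H_{h_k}$, each contained in the interior of the next, and let $\Gamma_i$ be the boundary of the $i$th. This single curve bounds a subsurface of genus $h_i$, which gives (1). It crosses an edge of $M$ twice if the dual edge belongs to $H_{h_i}$, and it meets $M$ nowhere else. This gives (2). ∎

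*Proof of Theorem 1.4.* Set $c_1:=2.2\cdot10^6$, and let $G$ be a map of face-width $w\ge c_1k\log g$. Then $w>1840qk$.

The radial graph $M$ of $G$ has edge-width $2w$. Let $F$ be the spanning tree of $M$ given by Theorem 3.1, and let $\Gamma_1,\dots,\Gamma_k$ be the curves given by Lemma 4.1. They satisfy the first condition of Proposition 2.2.

Let $D$ be a closed curve and put $t:=\operatorname{cr}(G,D)$. We may assume that $t$ is finite. If $t=0$, then $D$ lies in a face. It is contractible and not doubly odd, so the other two conditions hold for $D$.

If $t\ge1$, then $D$ is homotopic to a closed walk of length $2t$ in $M$. By Theorem 3.1, it is homotopic to a closed walk that traverses edges outside $F$ at most $920qt/w$ times. Each such traversal crosses each $\Gamma_i$ at most twice. Therefore

$$\sum_{i=1}^k\operatorname{mincr}(\Gamma_i,D)\le\frac{1840qk}{w}\,t<t .$$

All conditions of Proposition 2.2 hold. So $G$ has pairwise disjoint cycles homotopic to $\Gamma_1,\dots,\Gamma_k$, and these cycles have the required types. ∎

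## 5 Triangulations without balanced splitting cycles

This section proves Theorem 1.5. Fix $\alpha\in(0,1/2]$ and set

$$\delta:=\alpha/100,\qquad b:=\lceil1000/\alpha\rceil .$$

Throughout, $g$ is sufficiently large in terms of $\alpha$ alone, and $k\ge1$ is arbitrary.

### 5.1 A one-face map inside an expander

By the prime number theorem for arithmetic progressions, Proposition 2.3 provides a graph $Y$ on $m$ vertices with

$$(1+\delta)g\le m\le(1+2\delta)g .$$

Let $\rho$ be its girth. Then $\rho\ge0.41\log g$, and we may assume $\rho\ge12b$.

**Lemma 5.1.** *Some subgraph $X$ of $Y$ has minimum degree at least two, omits at most $6\delta g+1$ edges of $Y$, and forms a map on $\Sigma_g$ with exactly one face.*

*Proof.* Embed $Y$ using an arbitrary rotation system. A facial walk never backtracks, so it has length at least $\rho$. There are thus at most $6m/\rho$ faces. Since $\rho\ge6/\delta$, Euler's formula shows that the genus is at least

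$$m(1-3/\rho)\ge(1+\delta)(1-\delta/2)g\ge g .$$

By Lemma 2.1, there is a connected subgraph whose neighbourhood has genus $g$ and one boundary component. Repeatedly delete vertices of degree one, and call the result $X$. These deletions change neither the genus nor the number of boundary components. Capping the boundary with a disc makes $X$ a one-face map on $\Sigma_g$.

Euler's formula gives $|E(X)|-|V(X)|=2g-1$. As all degrees are at most six, $|V(X)|\ge|E(X)|/3$. Hence $|E(X)|\ge3g-1$, and $X$ omits at most $3(m-g)+1\le6\delta g+1$ edges of $Y$. ∎

### 5.2 The triangulation

Subdivide every edge of $X$ into $k$ edges, obtaining a map $X'$ of girth at least $k\rho$. Cutting $\Sigma_g$ along $X'$ produces a polygon with $L$ sides, where $k\rho\le L\le6km$. Divide the sides into $n:=\lfloor L/b\rfloor$ consecutive *blocks*, each with at least $b$ and fewer than $2b$ sides. Note that $n\ge12$. Put

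$$w:=\Bigl\lfloor\frac{k\rho}{4b}\Bigr\rfloor\ge3 .$$

We construct an embedded graph $T_0$ in three steps. Subscripts are taken modulo $n$.

1. Inside the polygon, draw a cycle $Z=z_1\dots z_n$ parallel to the boundary. Join $z_i$ to every corner of the polygon that is an end of a side in block $i$. This triangulates the annulus between $Z$ and the boundary.
2. Inside $Z$, draw $w$ further concentric cycles $z^j_1\dots z^j_n$, for $1\le j\le w$, and write $z^0_i:=z_i$. For $0\le j<w$, join $z_i^j$ to $z_i^{j+1}$ and $z_{i+1}^{j+1}$. Join all vertices of the innermost cycle to a new central vertex $a$.
3. Glue the polygon back together. Each edge $e$ of $X'$ now lies in two triangles, whose third vertices $z_i,z_{i'}$ belong to $Z$. Replace $e$ by a *crossing edge* from $z_i$ to $z_{i'}$ through the midpoint of $e$.

All faces of $T_0$ are triangles. As a subset of the surface, $X$ meets $T_0$ only in the vertices of $X'$ and in one point of each crossing edge. In $T_0$, all neighbours of a vertex of $X'$ lie on $Z$.

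**Lemma 5.2.** *The map $T_0$ has a subgraph $T$ that is a triangulation of $\Sigma_g$ of face-width at least $w$.*

*Proof.* We first show that every closed walk $W$ in $T_0$ with $|W|<w$ is contractible. If $W$ contains $a$, then it stays in the disc bounded by $Z$, and we are done. Suppose that $W$ avoids $a$.

View the polygon as a round disc centred at $a$, with all vertices $z_i^j$ for a given $i$ on a ray towards block $i$. We may draw each half of a crossing edge in the sector over one block. We may draw each other edge not incident with $a$ in the sector over two consecutive blocks.

Radial projection is a deformation retraction of $\Sigma_g\setminus\{a\}$ onto $X'$. Give the edges of $X'$ unit length. The image of each edge of $W$ is then homotopic to a path of length at most $4b$ in $X'$. Thus $W$ is homotopic to a closed path in $X'$ of length at most $4b|W|<k\rho$. This is less than the girth of $X'$, so $W$ is contractible.

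Next, $T_0$ has no loops. A loop would be a crossing edge for some $e$ whose two sides lie in the same block. The facial walk of $X'$ never backtracks, so its part between these two sides would contain a cycle of length less than $2b$. This contradicts $k\rho\ge12b$.

Since $w\ge3$, any two parallel edges bound a disc. Delete everything inside this disc, together with one of the two edges. All faces remain triangles. Repeating this operation yields a triangulation $T\subseteq T_0$. Its edge-width, and hence its face-width, is at least $w$. ∎

### 5.3 Proof of Theorem 1.5

Let $T$ be the triangulation from Lemma 5.2. Since $b\le1001/\alpha$, its face-width is at least

$$w\ \ge\ \frac{k\rho}{8b}\ \ge\ \frac{\alpha k\log g}{20000}.$$

Suppose that $T$ has $k$ pairwise disjoint splitting cycles. We show that one of them has type less than $\alpha g$.

Orient the cycles. Each point at which one of them meets $X$ is a vertex of $X'$ or lies on a crossing edge. In both cases, the last vertex of the cycle before this point belongs to $Z$. Different points have different such predecessors. The $k$ cycles therefore meet $X$ in at most $n$ points altogether, and one of them, say $C$, meets $X$ in at most

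$$n/k\le6m/b$$

points. Regard the edges of $X$ as closed arcs. Each of these points lies on at most six of them.

Let $R$ be the set of edges of $Y$ that are absent from $X$ or meet $C$. Using Lemma 5.1 and $m\le2g$, we obtain, for large $g$,

$$|R|\le\frac{36m}{b}+6\delta g+1\le0.132\,\alpha g+1<\frac{\alpha g}{5}.\tag{5}$$

If every component of $Y-R$ had at most $m/2$ vertices, summing (2) over the components would give $|R|\ge3m/8$, contrary to (5). So some component $H$ has more than $m/2$ vertices.

Put $U:=V(Y)\setminus V(H)$. Every edge leaving $U$ belongs to $R$, so (2) gives $|U|\le\frac43|R|$. An edge of $Y$ outside $H$ belongs to $R$ or has both ends in $U$. The number of such edges is at most

$$|R|+3|U|\le5|R| .$$

The graph $H$ is a connected subgraph of $X$, and it is disjoint from $C$. It arises from $X$ by deleting at most $5|R|$ edges and some isolated vertices, so its genus is at least $g-5|R|$. A thin neighbourhood of $H$ lies on one side of $C$. The other side therefore has genus at most $5|R|$, which is less than $\alpha g$ by (5).

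Hence $C$ has type less than $\alpha g$. This proves Theorem 1.5 with $c_2=1/20000$. ∎
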